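\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}\ }

\begin{document}

\title{Linear operators and the isomorphic classification of Besov spaces defined via differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify all classical Besov spaces $\B^s_{p,q}(\R^n)$, $s>0$, $0<p,q\le\infty$, $n\in\N$, up to linear isomorphism. For $s>n(\frac1p-1)$ the isomorphism type is known to depend on $p$ and $q$ only. In the remaining range we prove that $(p,q,s/n)$ is a complete invariant if $s<1$, whereas for $s\ge1$ the linear structure determines all four parameters, including the dimension. We also show that, for $s<n(\frac1p-1)$ and $q<\infty$, the space $\B^s_{p,q}(\Omega)$ on a bounded Lipschitz domain admits a non-zero bounded linear operator into another Besov space on $\Omega$ only if it is contained in that space.
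\end{abstract}

\noindent{\bf Math Subject Classifications (MSC2020):} 46E35, 46A16, 47B38.

\medskip
\noindent{\bf Keywords and Phrases:} Besov spaces, differences, atoms, quasi-Banach spaces, isomorphisms, Lipschitz domains, extension operators.

\section*{Introduction}

Let $s>0$ and $0<p,q\le\infty$. The classical Besov space $\B^s_{p,q}(\R^n)$ is given by the quasi-norm
\[
\|f|L_p(\R^n)\|+\Big(\int_0^1\delta^{-sq}\omega_K(f,\delta)_p^q\,\frac{\mathrm d\delta}{\delta}\Big)^{1/q},
\]
where $\omega_K$ is the modulus of smoothness of any order $K>s$. Nonlinear approximation requires exponents $p<1$, cf.\ \cite{DP88}. {\sc Schneider} and {\sc Vyb\'iral} \cite{SV13} developed non-smooth atomic decompositions, traces and multipliers for this scale with no lower bound on $p$. They point out that their extension operator has to be non-linear when $s$ is small compared with $1/p$. Two basic questions lie behind this observation. Which linear operators exist on these spaces at all? And which of them are the same as topological vector spaces?

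Above the line $s=n(\frac1p-1)$ the second question has a well-known answer. There the space agrees with its Fourier-analytic counterpart, and wavelets identify it with $\ell_q(\ell_p)$, cf.\ \cite{T83,T06}. These sequence spaces are mutually non-isomorphic by \cite{CM11,AA15}. So the linear structure sees $p$ and $q$, but neither $s$ nor $n$.

On and below the line much less is known. The closest earlier work is due to {\sc Oswald}, see \cite{Os20} and the references there. For the spaces defined by first differences on a cube he determined when the dual is trivial and when the Haar system is a basis. Related $p$-Banach spaces with trivial dual, together with their envelopes, appear in \cite[Sect.~7.6]{AAC26}. We are not aware of an earlier classification in this range, where bases and duality are in general unavailable.

Our main result, Theorem \ref{main}, settles the problem for all parameters. If $0<s\le n(\frac1p-1)$, then $\B^s_{p,q}(\R^n)$ is isomorphic to $\B^t_{u,v}(\R^m)$ if, and only if,
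\[
p=u,\qquad q=v,\qquad \frac sn=\frac tm,\qquad\text{and}\qquad n=m\ \text{ or }\ \max(s,t)<1.
\]
Thus the dimension is an isomorphic invariant precisely for $1\le s\le n(\frac1p-1)$. For example, $\B^s_{1/2,q}(\R^2)$ and $\B^{s/2}_{1/2,q}(\R)$ are isomorphic exactly when $s\notin[1,2]$.

The proof rests on a result about arbitrary operators, Theorem \ref{nosmooth}. Let $s<n(\frac1p-1)$ and $q<\infty$. A non-zero bounded linear operator from $\B^s_{p,q}(\R^n)$ into $\B^t_{u,v}(\R^m)$ can exist only if
\[
\frac tm\le\frac sn-\Big(\frac1p-\frac1u\Big)_+,
\]
with $q\le v$ in the case of equality. For $m=n$ these are the conditions of the local embedding theorem, so no linear operator improves regularity. In the case of equality every operator is a sum of weighted composition operators (Theorem \ref{repr}). It follows that these spaces have no non-zero compact endomorphisms. The observation in \cite{SV13} also takes a much stronger form: for small $s$, every bounded linear map from the trace space back into the space on the domain is zero.

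Some of our tools are modelled on the theory of $L_p$, $p\le1$. The representation of operators by point evaluations and by families of measures goes back to {\sc Kwapie\'n} \cite{Kw73} and {\sc Kalton} \cite{Ka78}. The absence of compact endomorphisms of $L_p$, $p<1$, is due to {\sc Pallaschke} \cite{Pa73}. We use random signs in the spirit of {\sc Nikishin} \cite{Ni70}, and one step in the limiting case follows the idea of the logarithmic convexity of weak $L_1$, cf.\ \cite{SW69}. The main new ingredients are the two-scale estimate in Lemma \ref{key} and the covering argument in Proposition \ref{dimension}, which detects the dimension.

Section 1 collects the facts on atoms and local approximation that we need. Section 2 deals with operators, first below the critical line and then on it. Section 3 examines the role of the dimension. The classification is proved in Section 4, and Section 5 gives the applications to smoothing and extension operators.

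\section{Preliminaries}

Functions are complex-valued, \emph{operator} means bounded linear map, and $\cong$ denotes linear isomorphism. We write $A\lesssim B$ if $A\le cB$ with an inessential constant $c$, and $A\sim B$ if also $B\lesssim A$. The usual modifications for infinite exponents are understood. Cubes have sides parallel to the axes.

Throughout, $\Omega$ is either $\R^n$ or a bounded Lipschitz domain in $\R^n$, that is, a bounded domain which lies locally above a Lipschitz graph (an interval if $n=1$). In particular $|\partial\Omega|=0$ and
\begin{equation}\label{dens}
|\Omega\cap B(x,\delta)|\gtrsim\delta^n,\qquad x\in\Omega,\ 0<\delta\le1.
\end{equation}
The same convention applies to $\Omega'\subset\R^m$. Spaces on domains are defined by restriction. We abbreviate
\[
X=\B^s_{p,q}(\Omega),\qquad Y=\B^t_{u,v}(\Omega'),\qquad
\frac1r=\frac1p-\frac sn,\qquad\frac1\rho=\frac1u-\frac tm,
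\]
where $s,t>0$ and $0<p,q,u,v\le\infty$. We call $X$ \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $\frac1r>1$, $\frac1r=1$ or $\frac1r<1$, and likewise for $Y$. The notation $r\le1$ always means $\frac1r\ge1$. In that case $p<r\le1$.

A \emph{test function} is an element of $C_0^\infty(\R^n)$. If $T$ is an operator on $X$, we write $Tf$ for $T(f|_\Omega)$.

\subsection{Atomic decompositions}

Let $Q_{j,\nu}$, $j\in\N_0$, $\nu\in\Z^n$, be the closed cube with centre $2^{-j}\nu$ and side length $2^{1-j}$. Fix an integer $K>s$. An \emph{atom of level $j$} at $\nu$ is a $C^\infty$ function $a_{j,\nu}$ supported in $Q_{j,\nu}$ with $|D^\gamma a_{j,\nu}|\le2^{j|\gamma|}$ for $|\gamma|\le K$. We have
\begin{equation}\label{atomic}
\Big\|\sum_{j,\nu}\lambda_{j,\nu}a_{j,\nu}\Big|X\Big\|\lesssim
\Big(\sum_{j=0}^\infty2^{-jnq/r}\Big(\sum_\nu|\lambda_{j,\nu}|^p\Big)^{q/p}\Big)^{1/q},
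\end{equation}
with convergence in $L_p$. Conversely, every $f\in X$ has an expansion for which the two sides are comparable, if one admits $C^K$ atoms supported in a fixed dilate of $Q_{j,\nu}$. See \cite{HN07} and \cite[Sect.~9.2]{T06}. By \cite[Th.~2.6]{SV13}, \eqref{atomic} remains true for \emph{$(\sigma,p)$-atoms} with $\sigma>s$. For these the condition on derivatives is replaced by $\|a_{j,\nu}(2^{-j}\cdot)|\B^\sigma_{p,p}(\R^n)\|\le1$.

Test functions are dense in $X$ if $p,q<\infty$. If $\Omega$ is bounded or $u\ge p$, comparison of the coefficient spaces gives
\begin{equation}\label{emb}
\B^s_{p,q}(\Omega)\hookrightarrow\B^t_{u,v}(\Omega)
\quad\text{for}\quad t\le s-n\Big(\frac1p-\frac1u\Big)_+,
\end{equation}
provided that $q\le v$ in the case of equality. In particular, $X\hookrightarrow L_b(\Omega)$ for $\frac1r<\frac1b\le\frac1p$.

Fix $0\le\varphi\in C_0^\infty((-1,1)^n)$ with $\sum_\nu\varphi(\cdot-\nu)=1$, and put $\varphi_{j,\nu}=\varphi(2^j\cdot-\nu)$. If $f$ is a test function, then the $f\varphi_{j,\nu}$ are atoms up to a constant factor, and $O(2^{jn})$ of them are non-zero. Moreover,
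\begin{equation}\label{freeze}
\big(f-f(2^{-j}\nu)\big)\varphi_{j,\nu}=C_f\,2^{-j}a_{j,\nu}\quad\text{with atoms }a_{j,\nu}.
\end{equation}

A supercritical space $Y$ coincides with the Fourier-analytic Besov space \cite[Sect.~2.5.12]{T83}. If $\Omega'=\R^m$, compactly supported wavelets give $Y\cong\ell_v(\ell_u)$, cf.\ \cite[Sect.~3.1]{T06}. If $\Omega'$ is bounded, they show together with Rychkov's linear extension operator \cite{Ry99} that $Y$ is isomorphic to a complemented subspace of $(\bigoplus_k\ell_u^{N_k})_{\ell_v}$ with finite $N_k$. Finally, by \cite{CM11,AA15}, for all exponents in $(0,\infty]$,
\begin{equation}\label{seq}
\ell_q(\ell_p)\cong\ell_v(\ell_u)\quad\Longleftrightarrow\quad(p,q)=(u,v).
\end{equation}

\subsection{Local polynomial approximation}

Let $\mathcal P_M$ be the space of polynomials of degree less than $M$. For fixed $d\ge1$ and $0<u\le\infty$ we have Whitney's inequality, cf.\ \cite{DP88,DS93},
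\begin{equation}\label{whitney}
\Big(\sum_{\nu\in\Z^m}\inf_{P\in\mathcal P_M}\|g-P|L_u(dQ_{k,\nu})\|^u\Big)^{1/u}
\lesssim\omega_M(g,2^{-k})_u .
\end{equation}
If $A$ is a measurable subset of a cube $Q$ with $|A|\gtrsim|Q|$, then
\begin{equation}\label{remez}
\sup_Q|P|\lesssim\Big(\frac1{|A|}\int_A|P|^u\Big)^{1/u},\qquad P\in\mathcal P_M.
\end{equation}
The following consequences are standard.

\begin{lemma}\label{pieces}
Let $\rho\le1$ and $g\in Y$. Then $g=\sum_{k\ge0}g_k$ in $L_u(\Omega')$, where
\[
\|g_k|L_b(\Omega')\|\le2^{km(1/\rho-1/b)}e_k\quad(u\le b\le\infty),
\qquad\|e|\ell_v\|\lesssim\|g|Y\|.
\]
Moreover,
\begin{equation}\label{weak}
|\{|g|\ge\lambda\}|\lesssim\lambda^{-\rho}\|g|Y\|^\rho,\qquad\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
Extend $g$ to $\R^m$. Let the $g_k$ be the successive differences of its best approximations by piecewise polynomials of degree less than $M$, $M>t$, on the dyadic grids. Then \eqref{whitney} gives the case $b=u$, \eqref{remez} gives $b=\infty$, and the other cases follow from these two.

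Let $\|g|Y\|=1$. For $\lambda\le1$, \eqref{weak} follows from Chebyshev's inequality in $L_u$. For $\lambda>1$ choose $k_0\ge0$ with $2^{k_0m/\rho}\sim\lambda$ and $|\sum_{k<k_0}g_k|\le\lambda/2$. Chebyshev's inequality for the remaining sum gives the bound $c(2^{-k_0t}/\lambda)^u\sim\lambda^{-\rho}$.
\end{proof}

We shall often restrict elements of $Y$ to a cube $I\subset\Omega'$. After a translation and a dilation we may, and always do, assume $I=[0,1)^m$. Let $\cR_k$ be the set of its dyadic subcubes of side length $2^{-k}$, and let $R_k(y)\in\cR_k$ contain $y$. Fix $M>t$. Put $o_I(g)=\|g|L_u(I)\|$ and
\[
o_R(g)=\inf_{P\in\mathcal P_M}\Big(\frac1{|R|}\int_R|g-P|^u\Big)^{1/u},\qquad R\in\cR_k,\ k\ge1.
\]
The space $Z=Z^t_{u,v}$ of functions on $I$ is defined by
\[
E_k(g)=\Big(\sum_{R\in\cR_k}|R|\,o_R(g)^u\Big)^{1/u},\qquad
\|g|Z\|=\big\|(2^{kt}E_k(g))_{k\ge0}\big|\ell_v\big\|.
\]
By \eqref{whitney}, restriction maps $Y$ boundedly into $Z$. By H\"older's inequality, keeping $M$ fixed,
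\begin{equation}\label{Zemb}
Z^t_{u,v}\hookrightarrow Z^{t'}_{u',v'}\qquad\text{for }0<t'<t,\ u'\le u\text{ and any }v'.
\end{equation}
Telescoping the best polynomials along the cubes $R_k(y)$, starting from $0$ on $I$, and using \eqref{remez}, we get for $g\in Z$
\begin{equation}\label{point}
|g(y)|\lesssim\sum_{k=0}^\infty o_{R_k(y)}(g)\qquad\text{for a.e. }y\in I.
\end{equation}

Let $u\le1$ and let $\pi$ be one of the functionals $o_R$, $E_k$. Then $\pi^u$ is subadditive, so $\pi(g)\lesssim\max(\pi(h+g),\pi(h-g))$ for all $g,h$. For independent random signs $\eps_i$ and $0<b<\infty$, conditioning on all signs but one therefore yields
\begin{equation}\label{signs}
\max_i\pi(g_i)^b\lesssim\mathbb E\,\pi\Big(\sum_i\eps_ig_i\Big)^b .
\end{equation}

\section{Linear operators between Besov spaces}

\begin{definition}\label{defconc}
An operator $T:X\to Y$ is called \emph{non-trivial} if $Tf\ne0$ for some test function $f$. It is called \emph{concentrated} if there are a test function $f$ and a cube $I\subset\Omega'$ such that
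\[
G_j=\max_\nu|T(f\varphi_{j,\nu})|
\]
does not tend to zero in measure on $I$ as $j\to\infty$.
\end{definition}

For $p,q<\infty$, non-trivial just means non-zero. We put $w=\max(p,u)$ and note that
\[
\frac sn-\Big(\frac1p-\frac1u\Big)_+=\frac1w-\frac1r .
\]

\subsection{Necessary conditions on the parameters}

The next lemma says that the images of atoms living on cubes of volume $1/N$ oscillate mainly on cubes of about the same volume.

\begin{lemma}\label{key}
Let $r\le1$, $\alpha:=\frac tm=\frac1w-\frac1r$ and $r<b<\infty$. Let $T:X\to Z$ be an operator. Let $a_\nu$, $\nu\in\Lambda\subset\Z^n$, be atoms of level $j$, where $\#\Lambda\lesssim N:=2^{jn}$. Then for $k\in\N_0$ and $L:=2^{km}$,
\begin{equation}\label{twoscale}
\Big(\sum_{R\in\cR_k}|R|\Big(\sum_\nu o_R(Ta_\nu)^b\Big)^{u/b}\Big)^{1/u}
\lesssim\min\Big\{\Big(\frac NL\Big)^{\alpha},\Big(\frac LN\Big)^{\frac1r-\frac1b}\Big\}.
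\end{equation}
Consequently,
\begin{equation}\label{lb}
\int_I\Big(\sum_\nu|Ta_\nu|^b\Big)^{u/b}\ud y\lesssim1 .
\end{equation}
The constants do not depend on $j$, $k$ or the atoms.
\end{lemma}

\begin{proof}
Since $\alpha>0$, we have $u\le w<r\le1$. Write $o_{R,\nu}=o_R(Ta_\nu)$.

\step1 We claim that, for every $A\subset\Lambda$,
\begin{equation}\label{subset}
\sum_{R\in\cR_k}|R|\max_{\nu\in A}o_{R,\nu}^u
\lesssim\big(L^{-\alpha}N^{-1/r}\big)^u\min(\#A,L)^{u/w}.
\end{equation}
There are only $L$ cubes $R$, so all the maxima are attained within a subset of $A$ with at most $L$ elements. It therefore suffices to prove \eqref{subset} with $\#A$ in place of the minimum. Recall that $E_k(g)\le L^{-\alpha}\|g|Z\|$. If $u\le p$, then by \eqref{signs} and \eqref{atomic} the left-hand side is at most a constant times
\[
\mathbb E\,E_k\Big(T\sum_{\nu\in A}\eps_\nu a_\nu\Big)^u
\lesssim\big(L^{-\alpha}N^{-1/r}(\#A)^{1/p}\big)^u.
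\]
If $u>p$, it is at most $\sum_{\nu\in A}E_k(Ta_\nu)^u\lesssim\#A\,(L^{-\alpha}N^{-1/r})^u$.

\step2 For $1\le2^i\le\#\Lambda$ let $o^*_{R,i}$ be the $2^i$-th largest of the numbers $o_{R,\nu}$. Choose $A$ at random, including each $\nu$ independently with probability $2^{-i}$. For each $R$ we have $\max_{\nu\in A}o_{R,\nu}\ge o^*_{R,i}$ with probability at least $1/2$. Taking expectations in \eqref{subset} and using Jensen's inequality, we find
\[
\sum_R|R|\,(o^*_{R,i})^u\lesssim\big(L^{-\alpha}N^{-1/r}\big)^u\min(2^{-i}N,L)^{u/w}.
\]
Since $u<b$, we have $(\sum_\nu o_{R,\nu}^b)^{u/b}\le\sum_i2^{iu/b}(o^*_{R,i})^u$. Since $w<b<\infty$,
\[
\sum_{i\ge0}2^{iu/b}\min(2^{-i}N,L)^{u/w}\lesssim
\begin{cases}N^{u/w},&L\ge N,\\ (N/L)^{u/b}L^{u/w},&L\le N.\end{cases}
\]
Inserting $\frac1w=\alpha+\frac1r$ gives \eqref{twoscale}.

\step3 The $u$-th power of the quasi-norm of $\ell_b$ is subadditive. By \eqref{point}, the integral in \eqref{lb} is thus dominated by the sum over $k$ of the $u$-th powers of \eqref{twoscale}. This sum is bounded uniformly in $N$.
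\end{proof}

\begin{theorem}\label{nosmooth}
Let $T:X\to Y$ be an operator. Assume either that $X$ is subcritical and $T$ is non-trivial, or that $X$ is critical and $T$ is concentrated. Then
\begin{equation}\label{nec}
\frac tm\le\frac sn-\Big(\frac1p-\frac1u\Big)_+ .
\end{equation}
In particular, $\frac1\rho\ge\frac1r$. If equality holds in \eqref{nec}, then $q\le v$, and if in addition $v<\infty$, then $T$ is not compact.
\end{theorem}

\begin{proof}
Choose $f$ and $I$ as in Definition \ref{defconc} if $r=1$, and such that $Tf\ne0$ on $I$ if $r<1$. We regard $T$ as an operator into $Z$ and use nothing else about its range. Put $g_{j,\nu}=T(f\varphi_{j,\nu})$. In Steps 1--3 we assume equality in \eqref{nec}.

\step1 If $r<1$, fix $r<b<1$. Then $|Tf|\le G_j^{1-b}\sum_\nu|g_{j,\nu}|^b$, and the sums are bounded in measure by \eqref{lb}. So in this case, too, $G_j$ does not tend to zero in measure on $I$. By \eqref{point} we obtain, for infinitely many $j$,
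\[
1\lesssim\int_IG_j^u\ud y\lesssim\sum_{k=0}^\infty\beta_{j,k},\qquad
\beta_{j,k}:=\sum_{R\in\cR_k}|R|\max_\nu o_R(g_{j,\nu})^u .
\]
By \eqref{twoscale}, $\beta_{j,k}\lesssim2^{-\kappa|km-jn|}$ for some $\kappa>0$. Hence for each of these $j$ there is $k(j)$ with
\[
|k(j)m-jn|\lesssim1\qquad\text{and}\qquad\beta_{j,k(j)}\gtrsim1.
\]
In particular $2^{k(j)t}\sim N^\alpha$, where $N=2^{jn}$ and $\alpha=t/m$.

\step2 If $u\le p$, then \eqref{signs} provides signs with $E_{k(j)}(\sum_\nu\eps_\nu g_{j,\nu})\gtrsim1$, and we put $F_j=N^{-\alpha}\sum_\nu\eps_\nu f\varphi_{j,\nu}$. If $u>p$, there is $\nu$ with $E_{k(j)}(g_{j,\nu})\gtrsim N^{-1/u}$, and we put $F_j=N^{1/r}f\varphi_{j,\nu}$. In both cases $F_j$ is a combination of atoms of level $j$ whose coefficients satisfy $N^{-1/r}\|\lambda|\ell_p\|\lesssim1$, and
\begin{equation}\label{lower}
2^{k(j)t}E_{k(j)}(TF_j)\gtrsim1 .
\end{equation}

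\step3 We may assume $v<\infty$. Take $J$ of these indices $j$, with distinct values $k(j)$. By \eqref{lower}, \eqref{signs} and \eqref{atomic},
\[
J\lesssim\mathbb E\,\Big\|T\sum_j\eps_jF_j\Big|Z\Big\|^v\lesssim J^{v/q}.
\]
Letting $J\to\infty$ gives $q\le v$. Also, $2^{kt}E_k\to0$ uniformly on compact subsets of $Z$. The $F_j$ are bounded in $X$, so \eqref{lower} shows that $T$ is not compact.

\step4 Suppose that \eqref{nec} fails. If $u<r$, put $u'=u$. Otherwise take $u'\in(p,r)$ close to $r$. In both cases $u'\le u$ and
\[
t':=m\Big(\frac1{\max(p,u')}-\frac1r\Big)\in(0,t).
\]
By \eqref{Zemb}, $T$ maps $X$ boundedly into $Z^{t'}_{u',v'}$ for some $v'<q$. This contradicts Steps 1--3. Finally, \eqref{nec} implies $\frac1\rho\ge\frac1w-\frac tm\ge\frac1r$.
\end{proof}

\subsection{Representation by measures}

\begin{lemma}\label{measures}
Let $u\le1$, let $T:X\to Y$ be an operator and let $I\subset\Omega'$ be a cube. Assume that for each ball $B\subset\R^n$
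\begin{equation}\label{order}
\Big\|\sum_{\nu:\,Q_{j,\nu}\cap B\ne\emptyset}|Ta_{j,\nu}|\ \Big|L_u(I)\Big\|\le C_B
\end{equation}
for all $j$ and all atoms $a_{j,\nu}$. Then there is a measurable family $(\mu_y)_{y\in I}$ of complex Radon measures on $\R^n$ such that, for each test function $f$,
\begin{equation}\label{kernel}
Tf(y)=\int f\ud\mu_y\qquad\text{for a.e. }y\in I.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_J\in C_0^\infty(B)$ with $|f_i|\le1$. By \eqref{freeze} and \eqref{order}, the sums $\sum_\nu f_i(2^{-j}\nu)T\varphi_{j,\nu}$ converge to $Tf_i$ in $L_u(I)$. Another application of \eqref{order} gives
\begin{equation}\label{sup}
\big\|\max_i|Tf_i|\ \big|L_u(I)\big\|\lesssim C_B,
\end{equation}
uniformly in $J$.

Let $V$ be a countable $(\mathbb Q+i\mathbb Q)$-linear space of test functions which contains a uniformly dense subset of $C_0^\infty(B)$ for each $B=B(0,l)$, $l\in\N$. By \eqref{sup} and monotone convergence, for a.e.\ $y$ the map $f\mapsto Tf(y)$ is linear on $V$ and bounded in the supremum norm on each $V\cap C_0^\infty(B)$. It is therefore given by a Radon measure $\mu_y$. This proves \eqref{kernel} on $V$. The general case follows by uniform approximation and \eqref{sup}.
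\end{proof}

The point masses of a measurable family of measures can be enumerated measurably, cf.\ \cite[Ch.~1]{Kal17}. That is, the discrete part of $\mu_y$ equals $\sum_ic_i(y)\delta_{\sigma_i(y)}$ with measurable $c_i$ and $\sigma_i$, each point mass being listed once.

\begin{theorem}\label{repr}
Let $X$ be subcritical, assume equality in \eqref{nec}, and let $T:X\to Y$ be an operator. Then \eqref{kernel} holds on each cube $I\subset\Omega'$, with discrete measures $\mu_y$. Thus there are measurable $c_i:\Omega'\to\mathbb C$ and $\sigma_i:\Omega'\to\R^n$ such that
\[
Tf=\sum_{i=1}^\infty c_i\cdot(f\circ\sigma_i)
\]
for each test function $f$, with absolute convergence almost everywhere.
\end{theorem}

\begin{proof}
Estimate \eqref{lb} with $b=1$ is \eqref{order}, so Lemma \ref{measures} applies. Fix $r<b<1$ and a test function $f$, and put $\lambda_{j,\nu}(y)=\int f\varphi_{j,\nu}\ud\mu_y$. By \eqref{lb} and Fatou's lemma, for a.e.\ $y$ the sums $\sum_\nu|\lambda_{j,\nu}(y)|^b$ are bounded along a subsequence of the $j$.

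Fix such a $y$. The measures $\sum_\nu\lambda_{j,\nu}(y)\delta_{2^{-j}\nu}$ are supported in a fixed compact set and converge weakly to $f\mu_y$. Along the subsequence, their $i$-th largest coefficient is $O(i^{-1/b})$, which is summable in $i$. By a diagonal argument we may assume that, for each $i$, this coefficient and its location converge. Hence $f\mu_y$ is discrete. Now let $f$ run through a sequence of cut-off functions exhausting $\R^n$, and decompose $\Omega'$ into countably many cubes.
\end{proof}

\subsection{The limiting case}

Theorem \ref{nosmooth} fails on the critical line for merely non-trivial operators, since for $q\le1$ there are operators of rank one. We show that isomorphisms are nevertheless concentrated. The first step is to pass to $L_1$, although for $q>1$ the space $X$ is not contained in it.

\begin{proposition}\label{L1}
Let $X$ and $Y$ be critical, let $v\le\max(q,1)$, and let $T:X\to Y$ be an operator. Then there is an operator $\widetilde T:L_1(\Omega)\to L_1(\Omega')$ which agrees with $T$ on $X\cap L_1(\Omega)$. If $\max(v,1)<q$, then $\widetilde T=0$.
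\end{proposition}

\begin{proof}
\step1 Let $a$ be an atom of level $j$. We prove that
\begin{equation}\label{atomL1}
\|Ta|L_1(\Omega')\|\lesssim2^{-jn}.
\end{equation}
If $q\le1$, then $v\le1$ and $Y\hookrightarrow L_1(\Omega')$ by Lemma \ref{pieces}, so this follows from \eqref{atomic}. Let $q>1$. For $J\in\N$ and $\omega\in\{0,\dots,2^J-1\}^n$ put
\[
F_\omega=\frac1J\sum_{l=1}^J2^{ln}\sum_{\nu\in\omega+2^l\Z^n}a\,\varphi_{j+l,\nu}.
\]
Each inner sum has at most $3^n$ non-zero terms. Hence
\begin{equation}\label{mean}
a=2^{-Jn}\sum_\omega F_\omega,\qquad\|F_\omega|X\|\lesssim J^{1/q-1}2^{-jn}.
\end{equation}
Fix an integer $D>n/(tu)$. Expand $TF_\omega$ as in Lemma \ref{pieces}, and let $h_\omega$ be the sum of the terms with $k\le DJ$. Then
\[
\|h_\omega|L_1\|\lesssim J^{(1-1/v)_+}J^{1/q-1}2^{-jn},\qquad
\Big\|Ta-2^{-Jn}\sum_\omega h_\omega\Big|L_u\Big\|^u\lesssim2^{Jn-DJtu}.
\]
As $J\to\infty$, Fatou's lemma gives \eqref{atomL1}. It gives $Ta=0$ if $\max(v,1)<q$.

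\step2 Let $f$ be a test function, and let $\Lambda_j=\{\nu:Q_{j,\nu}\cap\Omega\ne\emptyset\}$. By \eqref{freeze} and \eqref{atomL1},
\[
\|Tf|L_1(\Omega')\|\lesssim2^{-jn}\sum_{\nu\in\Lambda_j}|f(2^{-j}\nu)|+C'_f\,2^{-j}
\longrightarrow\|f|L_1(\Omega)\|.
\]
So $T$ extends from the test functions to an operator $\widetilde T$ on $L_1(\Omega)$. This operator vanishes if $\max(v,1)<q$.

\step3 Let $f\in X\cap L_1(\Omega)$. We construct an expansion of $f$ adapted to both spaces. For $\nu\in\Lambda_j$ put $U_{j,\nu}=\Omega\cap2Q_{j,\nu}$, and let $P_{j,\nu}\in\mathcal P_K$ be a best approximation of $f$ in $L_p(U_{j,\nu})$. By \eqref{dens}, \eqref{remez} and H\"older's inequality,
\begin{equation}\label{best}
\sup_{Q_{j,\nu}}|P_{j,\nu}-c|\lesssim2^{jn}\int_{U_{j,\nu}}|f-c|\ud x,\qquad c\in\mathbb C.
\end{equation}
Thus $f_j=\sum_{\nu\in\Lambda_j}P_{j,\nu}\varphi_{j,\nu}$ satisfies
\[
\|f-f_j|L_1(\Omega)\|\lesssim\sum_\nu\inf_c\int_{U_{j,\nu}}|f-c|\ud x\longrightarrow0.
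\]
On $\Omega$ we have
\[
f_j-f_{j-1}=\sum_{\nu\in\Lambda_j}\varphi_{j,\nu}\sum_{\nu'}(P_{j,\nu}-P_{j-1,\nu'})\varphi_{j-1,\nu'}
=\sum_{\nu\in\Lambda_j}\lambda_{j,\nu}a_{j,\nu}.
\]
Here $\nu'$ runs over the indices with $Q_{j,\nu}\cap Q_{j-1,\nu'}\cap\Omega\ne\emptyset$, the $a_{j,\nu}$ are atoms, and $\lambda_{j,\nu}\sim\max_{\nu'}\sup_{Q_{j,\nu}}|P_{j,\nu}-P_{j-1,\nu'}|$. For such $\nu'$, \eqref{dens} gives $|U_{j,\nu}\cap U_{j-1,\nu'}|\gtrsim2^{-jn}$. We obtain
\begin{equation}\label{coef}
\big(2^{-jn}\|(\lambda_{j,\nu})_\nu|\ell_p\|\big)_j\in\ell_q,\qquad
\delta_J:=\sup_{j>J}\sup_\nu2^{-jn}\lambda_{j,\nu}\longrightarrow0 .
\end{equation}
The first assertion follows from \eqref{remez} and from \eqref{whitney}, applied to an extension of $f$. The second follows from \eqref{best} with $c=0$.

The function $f_0$ is also a series of atoms with coefficients in $\ell_p\subset\ell_1$. Hence each $f_J$ is a limit of test functions in $X$ and in $L_1(\Omega)$ simultaneously. Therefore $Tf_J=\widetilde Tf_J\to\widetilde Tf$ in $L_1(\Omega')$.

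\step4 It remains to show that $T(f-f_J)\to0$ in measure. For $q<\infty$ we have $f_J\to f$ in $X$ by \eqref{coef}. Let $q=\infty$ and $N\in\N$. By \eqref{coef}, for each $j>J$ the set $\Lambda_j$ can be split into $N$ parts, on each of which $\sum_\nu(2^{-jn}\lambda_{j,\nu})^p\lesssim N^{-1}+\delta_J^p$. So $f-f_J$ is a sum of $N$ functions whose quasi-norms in $X$ are $\lesssim(N^{-1}+\delta_J^p)^{1/p}$. Choose $\max(p,u)<b<1$. Since $Y\hookrightarrow L_b(\Omega')$,
\[
\|T(f-f_J)|L_b(\Omega')\|^b\lesssim N(N^{-1}+\delta_J^p)^{b/p}.
\]
Let $J\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proposition}\label{critiso}
Let $X$ be critical and let $T:X\to Y$ be an isomorphism onto $Y$. Then $Y$ is critical, $T$ is concentrated, and \eqref{kernel} holds on each cube $I\subset\Omega'$.
\end{proposition}

\begin{proof}
\step1 Put $S=T^{-1}$. Theorem \ref{nosmooth}, applied to $S$, shows that $Y$ is not subcritical. Suppose that $Y$ is supercritical. Then its dual separates points. If $q>1$, every bounded functional on $X$ vanishes on all atoms by \eqref{mean}. So $q\le1$.

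In this case $X\hookrightarrow L_1(\Omega)$ densely. The argument in Step 2 of the preceding proof shows that bounded functionals on $X$ are continuous in the $L_1$-norm. Hence the Banach envelope of $X$ is isomorphic to $L_1(\Omega)$. On the other hand, $Y$ is separable, so $v<\infty$, and $u<\infty$ if $\Omega'=\R^m$. By Section 1.1, the Banach envelope of $Y$ embeds into
\[
\Big(\bigoplus_k\ell^{N_k}_{\max(u,1)}\Big)_{\ell_{\max(v,1)}},
\]
where $N_k=\infty$ for $\Omega'=\R^m$ and $N_k<\infty$ otherwise. This is a separable dual space, which cannot contain $L_1$ by Gelfand's theorem, cf.\ \cite{AK06}. Thus $Y$ is critical.

\step2 Both $T$ and $S$ are non-trivial, so the last assertion of Proposition \ref{L1} forces $\max(q,1)=\max(v,1)$. Hence $\widetilde T$ and $\widetilde S$ exist. The boundedness of $\widetilde T$ implies \eqref{order}, and therefore \eqref{kernel}. For each test function $h$ we have $Th\in Y\cap L_1(\Omega')$, and so $\widetilde STh=h$ on $\Omega$.

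Every operator $A$ between $L_1$-spaces has a modulus \cite{CK64}. This is a positive operator $|A|$ with $|Ah|\le|A|\,|h|$ for all $h$. Let $f$ be a test function which is non-zero on $\Omega$, and let $G_j$ be as in Definition \ref{defconc}. Then
\[
2^{-n}|f|\le\max_\nu|f\varphi_{j,\nu}|\le|\widetilde S|\,G_j\quad\text{on }\Omega,
\qquad G_j\le|\widetilde T|\,|f|\in L_1(\Omega').
\]
If $T$ were not concentrated, dominated convergence would give $G_j\to0$ in $L_1(\Omega')$. This contradicts the first chain of inequalities.
\end{proof}

\section{The role of the dimension}

\subsection{Smoothness less than one}

\begin{proposition}\label{peano}
Let $0<p\le1$, $0<q\le\infty$ and $0<s<1$. Then
\[
\B^s_{p,q}(\R^n)\cong\B^{s/n}_{p,q}(\R)\qquad\text{and}\qquad
\B^s_{p,q}(\Omega)\cong\B^{s/n}_{p,q}((0,1))
\]
for every bounded Lipschitz domain $\Omega\subset\R^n$.
\end{proposition}

\begin{proof}
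Fix $s<\sigma<1$.

\step1 Let $\mathcal E_j(f)$ be the distance in $L_p(\R^n)$ from $f$ to the functions which are constant on the dyadic cubes of side length $2^{-j}$. Then
\begin{equation}\label{stepnorm}
\|f|\B^s_{p,q}(\R^n)\|\sim\|f|L_p(\R^n)\|+\|(2^{js}\mathcal E_j(f))_j|\ell_q\|.
\end{equation}
One inequality is \eqref{whitney} with $M=1$. The other follows by telescoping, since characteristic functions of dyadic cubes are $(\sigma,p)$-atoms up to a constant.

Combine a bijection of $\Z^n$ onto $\Z$ with the interlacing of binary digits. Up to null sets, this gives a measure preserving bijection $\Theta:\R^n\to\R$ which maps the dyadic cubes of side length $2^{-j}$ onto the dyadic intervals of length $2^{-jn}$. So $\mathcal E_j(g\circ\Theta)=\mathcal E_{jn}(g)$. As $\mathcal E_k(g)$ is monotone in $k$, \eqref{stepnorm} shows that $g\mapsto g\circ\Theta$ is an isomorphism. We may assume that $\Theta$ maps $[0,1)^n$ onto $[0,1)$.

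\step2 Suppose that an open set $F\subset\R^n$ satisfies
\begin{equation}\label{thin}
|\{x\in B(x_0,\delta):\operatorname{dist}(x,\partial F)\le\eps\delta\}|\lesssim\eps\log(2/\eps)\,\delta^n
\end{equation}
for all $x_0$ and $0<\eps,\delta\le1$. For a $C^1$ atom $a$ of level $j$, the first modulus of smoothness of $(\chi_Fa)(2^{-j}\cdot)$ at $\eps$ is then $\lesssim\eps+(\eps\log(2/\eps))^{1/p}$. Hence $\chi_Fa$ is a $(\sigma,p)$-atom up to a constant, and $\chi_F$ is a pointwise multiplier of $\B^s_{p,q}(\R^n)$, as in \cite[Sect.~5]{SV13}.

For any measurable $F$, let $X(F)$ be the subspace of $\B^s_{p,q}(\R^n)$ of functions vanishing outside $F$. Bounded Lipschitz domains satisfy \eqref{thin}, so $\B^s_{p,q}(\Omega)\cong X(\Omega)$. In view of Step 1 it remains to prove that $X(\Omega)\cong X(\Omega_1)$ for any two such domains.

Translate $\Omega$ into an annulus $\{R<|x|<2R\}$ and put $F=\bigcup_{k\ge0}2^{-k}\Omega$. This set satisfies \eqref{thin}. Indeed, the origin and the pieces with $2^{-k}\le\eps\delta$ contribute $O((\eps\delta)^n)$. Only $O(\log(2/\eps))$ other pieces come near the ball, and each contributes $O(\eps\delta^n)$. By dilation,
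\[
X(F)=X(\Omega)\oplus X(\tfrac12F)\cong X(\Omega)\oplus X(F).
\]
Since $\Omega_1$ contains a translated and dilated copy $F'$ of $F$, we get
\[
X(\Omega_1)=X(\Omega_1\setminus F')\oplus X(F')\cong X(\Omega_1)\oplus X(\Omega).
\]
By symmetry, the last space is also isomorphic to $X(\Omega)$.
\end{proof}

\begin{remark}
The equivalence \eqref{stepnorm} is known, cf.\ \cite{DP88,Os20}. A transfer from general grids to intervals, as in Step 1, was used for $p,q\ge1$ by {\sc Smania} \cite[Prop.~5.1]{Sm19}.
\end{remark}

\subsection{Smoothness at least one}

For $s\ge1$ no operator can play the role of $\Theta$. The idea is that the location $\sigma(y)\in\R^n$ of a point mass of $\mu_y$ has to fill a set of positive measure, but depends on $y\in\R^m$ too regularly to do so.

\begin{proposition}\label{dimension}
Let $r\le1$, $n>m$, $s\ge1$, $t=sm/n$ and $(u,v)=(p,q)$. Let $T:X\to Y$ be an operator satisfying \eqref{kernel} on a cube $I$. Then $\mu_y$ has no point masses for a.e.\ $y\in I$.
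\end{proposition}

\begin{proof}
Assume the contrary. We distinguish three cases:
\[
\text{(a) } s>1,\qquad\text{(b) } s=1,\ q<\infty,\qquad\text{(c) } s=1,\ q=\infty.
\]

\step1 \emph{Isolating a point mass.} After multiplying $T$ by a constant, we find a set $U\subset I$ with $|U|>0$ and a bounded measurable map $\sigma:U\to\R^n$ such that $c(y)=\mu_y(\{\sigma(y)\})$ satisfies $1\le|c(y)|\le2$. By Egorov's theorem we may also assume that
\[
\gamma_j:=\sup_{y\in U}|\mu_y|\big(\{x:0<|x-\sigma(y)|\le3\sqrt n\,2^{-j}\}\big)\longrightarrow0 .
\]
Fix $\psi\in C_0^\infty((-1,2)^n)$ with $\psi=1$ on $[0,1]^n$. For $h\in C^\infty(\R^n)$ and a dyadic cube $Q=2^{-j}(\nu+[0,1)^n)$ put $h_Q=(\psi h)(2^j\cdot-\nu)$. Let $z_j(y)\in[0,1)^n$ be the fractional part of $2^j\sigma(y)$. By \eqref{kernel},
\begin{equation}\label{eval}
|Th_Q(y)-c(y)h(z_j(y))|\le\gamma_j\sup|\psi h|\qquad\text{for a.e. }y\in\sigma^{-1}(Q).
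\end{equation}
Write $g^0_Q=Th_Q$ for $h\equiv1$. Since $\rho=r$, \eqref{atomic} and \eqref{weak} give
\begin{equation}\label{level}
|\{|g^0_Q|\ge1/4\}|\lesssim|Q|.
\end{equation}
Together with \eqref{eval} this yields $|\sigma^{-1}(Q)|\lesssim|Q|$ for all small dyadic cubes. Hence
\begin{equation}\label{ac}
|\sigma^{-1}(A)|\lesssim|A|\qquad\text{for all Borel sets }A\subset\R^n .
\end{equation}

\step2 \emph{Test functions.} In cases (a) and (b) put $W=0$. In case (c) put
\[
W(x)=\sum_{i=1}^J2^{-i}\sin(2^{i+1}\pi x),\qquad x\in\R,
\]
with $J$ to be chosen. Let $\Phi(z)=(z_1,\dots,z_n,W(z_1))$. Let $g_Q$ be the vector with the $n+2$ components $Th_Q$, where $h$ runs through the components of $(1,\Phi)$. Then
\begin{equation}\label{gQ}
\|g_Q|Y\|\lesssim|Q|^{1/r},\qquad\text{uniformly in }J.
\end{equation}
Indeed, the $i$-th term of $W$ gives $O(2^{in})$ atoms of level $j+i$ with coefficients $O(2^{-i})$. Since $\frac np-\frac nr=1$ in case (c), we have $2^{-(j+i)n/r}2^{in/p}2^{-i}=|Q|^{1/r}$, and \eqref{atomic} applies with $q=\infty$. All constants below are independent of $J$ and of the parameters $j,l,\theta,H$ introduced later.

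\step3 \emph{Approximation by step functions.} In case (a) choose $\frac mn<\tau<\min(t,1)$. In the other cases put $\tau=t=\frac mn$. Let $\frac1b=\frac1r+\frac\tau m$, so that $Y\hookrightarrow\B^\tau_{b,q}(\Omega')$ by \eqref{emb}.

Let $j$ be a multiple of $m$, and let $Q$ run through the dyadic cubes of side length $2^{-j}$ which meet $\sigma(U)$. Then $\sum_Q|Q|\lesssim1$. For $l\in\N$ put $k=jn/m+l$. The cubes $R\in\cR_k$ have measure $2^{-lm}|Q|$. As $\tau<1$, we may apply \eqref{whitney} with $M=1$. By \eqref{gQ} there are functions $\widetilde g_{Q,l}$, constant on each $R\in\cR_k$, with
\[
\|g_Q-\widetilde g_{Q,l}|L_b(I)\|\le e_{Q,l}\,2^{-k\tau}|Q|^{1/r}=e_{Q,l}\,2^{-l\tau}|Q|^{1/b},
\qquad\|(e_{Q,l})_l|\ell_q\|\lesssim1 .
\]
We want to arrange that
\begin{equation}\label{eta}
\sum_Q\|g_Q-\widetilde g_{Q,l}|L_b(I)\|^b\lesssim\eta^b
\quad\text{and}\quad\gamma_j\le\eta,\qquad\text{where }\eta=\theta\,2^{-l\tau}.
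\end{equation}
In cases (a) and (c) we take $\theta=1$. Then \eqref{eta} holds for any prescribed $l$ once $j$ is large.

In case (b) we prescribe $\theta\in(0,1)$ instead. For a large $l_0$, independent of $j$,
\[
\frac1{l_0}\sum_{l=1}^{l_0}\sum_Q|Q|\,e_{Q,l}^b\lesssim l_0^{-\min(1,b/q)}\le\theta^b .
\]
Choose $j$ with $\gamma_j\le\theta2^{-l_0\tau}$. Then \eqref{eta} holds for some $l\le l_0$. In all cases we may assume $\eta$ to be as small as we wish.

\step4 \emph{Covering.} By \eqref{eta}, Chebyshev's inequality and \eqref{eval}, there is a set $U'\subset U$ with $|U'|\ge|U|/2$ such that, for all $Q$,
\[
\big|\widetilde g_{Q,l}(y)-c(y)\big(1,\Phi(z_j(y))\big)\big|\lesssim\eta,\qquad y\in U'\cap\sigma^{-1}(Q).
\]
Call a pair $(Q,R)$, $R\in\cR_k$, \emph{active} if $U'\cap R\cap\sigma^{-1}(Q)\ne\emptyset$. For an active pair let $(\xi_0,\xi)\in\mathbb C\times\mathbb C^{n+1}$ be the value of $\widetilde g_{Q,l}$ on $R$. Then $|\xi_0|\ge1/2$. Since $\Phi$ is bounded on $[0,1]^n$, every $y\in U'\cap R\cap\sigma^{-1}(Q)$ satisfies
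\[
z_j(y)\in V_{Q,R}:=\{z\in[0,1)^n:|\Phi(z)-\xi/\xi_0|\le C\eta\}.
\]
Moreover, $R\subset\{|g_Q^0|\ge1/4\}\cup\{|g_Q-\widetilde g_{Q,l}|\ge1/4\}$. By \eqref{level} and \eqref{eta}, the sum of $|R|$ over all active pairs is bounded. So there are $O(2^{lm}2^{jn})$ active pairs.

Let $D\subset[0,1)^n$ be any Borel set. Then $\sigma(U')$ is covered by one copy of $D$ for each $Q$ and one copy of $V_{Q,R}\setminus D$ for each active pair, all scaled by $2^{-j}$. Hence \eqref{ac} gives
\begin{equation}\label{cover}
|U|\lesssim|D|+2^{lm}\max_{(Q,R)}|V_{Q,R}\setminus D| .
\end{equation}

\step5 \emph{Conclusion.} Clearly $|V_{Q,R}|\lesssim\eta^n$. With $D=\emptyset$ we obtain
\[
|U|\lesssim\theta^n2^{l(m-\tau n)}.
\]
This gives $|U|=0$, on letting $l\to\infty$ in case (a) and $\theta\to0$ in case (b).

In case (c) we have $2^{lm}\eta^n=1$, and the gain comes from $W$. Let $H>1$ and
\[
D=\{z\in[0,1)^n:|W'(z_1)|\le H\}.
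\]
By the central limit theorem for lacunary series \cite{SZ47}, the distribution of $J^{-1/2}W'$ on $[0,1]$ tends to a non-degenerate Gaussian. So we can fix $J$ with $|D|\le1/H$. Next choose $l$ so large that $W'$ varies by at most $H/2$ on intervals of length $2C\eta$.

If $V_{Q,R}\not\subset D$, then $|W'|\ge H/2$ on the smallest interval containing the first coordinates of the points of $V_{Q,R}$. The values of $W$ at these coordinates differ by at most $2C\eta$. So this interval has length at most $4C\eta/H$. Thus $|V_{Q,R}\setminus D|\lesssim\eta^n/H$ for all active pairs, and \eqref{cover} gives $|U|\lesssim1/H$. Letting $H\to\infty$, we again reach the contradiction $|U|=0$.
\end{proof}

\section{The isomorphic classification}

\begin{theorem}\label{main}
Let $n,m\in\N$, $s,t>0$ and $0<p,q,u,v\le\infty$. Then
\[
\B^s_{p,q}(\R^n)\cong\B^t_{u,v}(\R^m)
\]
if, and only if, $p=u$, $q=v$, and one of the following conditions holds:
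\begin{itemize}
\item[\rm(i)] $s>n(\frac1p-1)$ and $t>m(\frac1p-1)$;
\item[\rm(ii)] $\frac sn=\frac tm$ and $\max(s,t)<1$;
\item[\rm(iii)] $n=m$ and $s=t$.
\end{itemize}
\end{theorem}

\begin{proof}
\step1 \emph{Sufficiency.} Under (i) both spaces are isomorphic to $\ell_q(\ell_p)$. Condition (ii) implies (i) if $p>1$, and is covered by Proposition \ref{peano} if $p\le1$. Under (iii) the spaces are equal.

\step2 \emph{Necessity.} If both spaces are supercritical, we use \eqref{seq}. By symmetry we may thus assume $r\le1$. The rest of the argument works for general $\Omega$ and $\Omega'$. Let $T:X\to Y$ be an isomorphism.

If $X$ is subcritical, so is $Y$ by Theorem \ref{nosmooth}. If $X$ is critical, then by Proposition \ref{critiso} $Y$ is critical and both $T$ and $T^{-1}$ are concentrated. In either case Theorem \ref{nosmooth} applies to $T$ and to $T^{-1}$, and gives
\[
\frac tm\le\frac sn-\Big(\frac1p-\frac1u\Big)_+,\qquad
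\frac sn\le\frac tm-\Big(\frac1u-\frac1p\Big)_+ .
\]
Hence $p=u$ and $s/n=t/m$. Both inequalities are then equalities, so $q\le v\le q$.

If $n=m$, we have (iii). Otherwise we may assume $n>m$, so that $s>t$. We claim that on some cube \eqref{kernel} holds and $\mu_y$ has a point mass for all $y$ in a set of positive measure. For $r<1$ this follows from Theorem \ref{repr}, as $T$ is non-trivial. For $r=1$ take $f$ and $I$ from Definition \ref{defconc}. By Proposition \ref{critiso}, \eqref{kernel} holds on $I$, and
\[
G_j(y)\le\max_\nu|f\mu_y|(Q_{j,\nu}).
\]
The right-hand side tends to zero whenever $\mu_y$ has no point masses. This proves the claim. Proposition \ref{dimension} now excludes $s\ge1$, and we have (ii).
\end{proof}

Step 2 and Proposition \ref{peano} also give the following result on domains.

\begin{corollary}\label{domains}
Let $\Omega\subset\R^n$ and $\Omega'\subset\R^m$ be bounded Lipschitz domains, and let $0<s\le n(\frac1p-1)$.
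\begin{itemize}
\item[\rm(i)] If $s<1$, then $\B^s_{p,q}(\Omega)\cong\B^t_{u,v}(\Omega')$ if, and only if, $(p,q,\frac sn)=(u,v,\frac tm)$ and $t<1$.
\item[\rm(ii)] If $s\ge1$ and $\B^s_{p,q}(\Omega)\cong\B^t_{u,v}(\Omega')$, then $(n,s,p,q)=(m,t,u,v)$.
\end{itemize}
\end{corollary}

\begin{remark}
For cubes the converse of (ii) is obvious. We do not decide whether, for $s\ge1$, the isomorphism type can depend on the shape of the bounded domain.
\end{remark}

\section{Smoothing and extension operators}

We close with three consequences of Theorem \ref{nosmooth}. Recall that for $q<\infty$ an operator on a subcritical space is non-trivial as soon as it is non-zero.

\begin{corollary}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $0<s<n(\frac1p-1)$. There is a non-trivial operator $\B^s_{p,q}(\Omega)\to\B^t_{u,v}(\Omega)$ if, and only if,
\[
\B^s_{p,q}(\Omega)\hookrightarrow\B^t_{u,v}(\Omega).
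\]
\end{corollary}

\begin{proof}
For $m=n$ the conclusions of Theorem \ref{nosmooth} are the hypotheses of \eqref{emb}. Conversely, the embedding is a non-trivial operator.
\end{proof}

\begin{corollary}
Let $0<s<n(\frac1p-1)$ and $q<\infty$, and let $\Omega$ be $\R^n$ or a bounded Lipschitz domain. Then every compact operator from $\B^s_{p,q}(\Omega)$ into itself is zero.
\end{corollary}

\begin{proof}
This is the last assertion of Theorem \ref{nosmooth} with $Y=X$.
\end{proof}

Finally, let $n\ge2$, $0<s<1$, and let $\Gamma$ be the boundary of a bounded Lipschitz domain $\Omega\subset\R^n$. The space $\B^s_{p,q}(\Gamma)$ is defined by charts and a partition of unity. By \cite[Th.~4.10, Th.~4.11]{SV13} it is the trace space of $\B^{s+1/p}_{p,q}(\Omega)$, and the trace has a bounded non-linear right inverse.

\begin{corollary}
Let $0<s<\min\{1,(n-1)(\frac1p-1)\}$ and $q<\infty$. Then every operator
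\[
\B^s_{p,q}(\Gamma)\longrightarrow\B^t_{u,v}(\Omega)\qquad\text{with}\qquad t>\frac n{n-1}\,s
\]
is zero. This applies in particular to the target space $\B^{s+1/p}_{p,q}(\Omega)$.
\end{corollary}

\begin{proof}
The identity of $\B^s_{p,q}(\Gamma)$ factors through a finite direct sum of copies of $\B^s_{p,q}(\R^{n-1})$, see the proof of \cite[Th.~3.9]{SV13}. The latter space is subcritical, and \eqref{nec} fails since $\frac tn>\frac s{n-1}$. For the last statement note that $s<\frac{n-1}p$, which is equivalent to $s+\frac1p>\frac n{n-1}s$.
\end{proof}

\end{document}
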